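\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\sla}{\mathrm{sl}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title[A short proof of the Fu--Li double sum]{Sequences of odd length in strict partitions: a short proof of the Fu--Li double sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li found a double sum that counts strict partitions by weight, length, and number of sequences of odd length. Their proof moves pairs of parts past single parts and repairs the collisions. We prove the formula in a few lines and without moves: after a staircase is subtracted, the sequences become blocks of equal entries, and it only remains to divide each multiplicity by $2$. Division by $k$ gives their extension to $(k,a)$-strict partitions, together with a polynomial refinement. The map we use turns out to be a closed form for the inverse of their bijection.
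\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities
\[
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2;q^5)_\infty(q^3;q^5)_\infty}
\]
are the model for many identities whose series side counts partitions with gap conditions; see \cite[Ch.~7]{And}. We write $(z;q)_n=\prod_{r=0}^{n-1}(1-zq^r)$ for $0\le n\le\infty$. Our identities may be read as formal power series in $q$, or analytically for $|q|<1$.

For the two series above, the partitions are found by a single subtraction. For instance, taking $1,3,\dots,2n-1$ away from $n$ parts with gaps at least $2$ leaves an arbitrary partition with at most $n$ parts. Double sums usually call for more work. One example is the identity
\begin{equation}\label{eq:CW}
\sum_{i,j\ge0}\frac{y^{i+2j}q^{i^2+2ij+2j^2+j}}{(q;q)_i(q^2;q^2)_j}=(-yq;q)_\infty
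\end{equation}
of Cao and Wang \cite[Th.~3.8]{CW}. Fu and Li \cite{FL1} discovered what its index $i$ counts, and the purpose of this note is to show that their theorem also comes down to a subtraction.

A \emph{strict partition} $\la$ is a list $\la_1<\dots<\la_n$ of positive integers, called its parts. It has \emph{length} $\ell(\la)=n$ and \emph{weight} $|\la|=\la_1+\dots+\la_n$. Let $\D$ be the set of all strict partitions, the empty one included.

\begin{Def}
The \emph{sequences} of $\la\in\D$ are its maximal runs of consecutive integers, and $\sol(\la)$ counts those with an odd number of terms.
\end{Def}

\begin{theorem}[{Cf. \cite[Th.~1.4]{FL1}}]\label{thm:main}
The following identity holds:
\begin{equation}\label{eq:main}
\sum_{\la\in\D}x^{\sol(\la)}y^{\ell(\la)}q^{|\la|}
=\sum_{i,j\ge0}\frac{x^iy^{i+2j}q^{i^2+2ij+2j^2+j}}{(q;q)_i(q^2;q^2)_j}.
\end{equation}
\end{theorem}

At $x=1$ this is \eqref{eq:CW}. We know of two earlier proofs. The original one follows the ``base $+$ increments'' method of Kur\c{s}ung\"oz \cite{Kur}. It starts from a partition of least weight and builds the others in two phases, using forward and backward moves, with an adjustment or a normalization whenever a pair meets a singleton. Li has since applied the same method to related sums \cite{Li4,LiD}. A second proof can be assembled from \cite[Sects.~2--3]{FL2}. There $\sol$ is related to the $2$-measure, whose generating function was found by Andrews, Chern and Li \cite{ACL}, and a calculation of Krattenthaler based on the $q$-Chu--Vandermonde summation converts that generating function into the double sum.

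The proof given here needs no moves, no recurrence and no summation theorem. It rests on writing the exponent in \eqref{eq:main} as
\begin{equation}\label{eq:exp}
i^2+2ij+2j^2+j=\binom{i+2j+1}{2}+\binom i2,
\end{equation}
that is, as the weight of one staircase under the whole partition plus the least sum of $i$ distinct nonnegative integers.

Fu and Li also extended Theorem~\ref{thm:main} to other moduli, in order to interpret two series of Andrews and Uncu \cite{AU}.

\begin{Def}
Let $k>a\ge1$. The set $\D_{k,a}$ of \emph{$(k,a)$-strict partitions} consists of those $\la\in\D$ in which every sequence has length $\equiv0$ or $a\pmod k$. For such $\la$, let $\sla(\la)$ count the sequences of length $\equiv a\pmod k$.
\end{Def}

Our argument covers this extension and allows a bound on the parts as well. Put $\qbin{m}{r}{q}=(q;q)_m/\big((q;q)_r(q;q)_{m-r}\big)$ for $0\le r\le m$, and let it be $0$ for $r>m$.

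\begin{theorem}[{Cf. \cite[Th.~5.2]{FL1} for \eqref{eq:ka}}]\label{thm:ka}
Let $k>a\ge1$. Write $n=ai+kj$ and $Q=\binom{a+1}{2}i^2+akij+\binom{kj+1}{2}$. Then
\begin{equation}\label{eq:ka}
\sum_{\la\in\D_{k,a}}x^{\sla(\la)}y^{\ell(\la)}q^{|\la|}
=\sum_{i,j\ge0}\frac{x^iy^nq^{Q}}{(q^a;q^a)_i(q^k;q^k)_j},
\end{equation}
and for every integer $N\ge0$,
\begin{equation}\label{eq:bounded}
\sum_{\substack{\la\in\D_{k,a}\\ \text{parts}\le N}}x^{\sla(\la)}y^{\ell(\la)}q^{|\la|}
=\sum_{\substack{i,j\ge0\\ n\le N}}x^iy^nq^{Q}\qbin{N-n+1}{i}{q^a}\qbin{N-n+j}{j}{q^k}.
\end{equation}
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, followed by an account of where its ingredients come from. Theorem~\ref{thm:ka} is proved in Section~\ref{sec:ka}. In Section~\ref{sec:moves} we compare our map with that of Fu and Li.

\section{A staircase decomposition and a bijective proof of Theorem~\ref{thm:main}}\label{sec:main}

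All sets and multisets below are finite and consist of nonnegative integers. We write $\#M$ for the number of entries of $M$ and $|M|$ for their sum. Recall Euler's two formulas
\begin{equation}\label{eq:Euler}
\sum_{\substack{B\text{ multiset}\\ \#B=j}}q^{|B|}=\frac1{(q;q)_j},\qquad
\sum_{\substack{A\text{ set}\\ \#A=i}}q^{|A|}=\frac{q^{\binom i2}}{(q;q)_i}.
\end{equation}
The first holds because the differences $B_r-B_{r-1}\ge0$ of the sorted entries (with $B_0=0$) can be chosen freely, and the $r$-th one is counted $j-r+1$ times in $|B|$. The second follows by adding $0,1,\dots,i-1$ to the sorted entries of a multiset of size $i$.

\begin{lemma}\label{lem:bij}
Fix $i,j\ge0$. The partitions $\la\in\D$ with $\sol(\la)=i$ and $\ell(\la)=i+2j$ are in bijection with the pairs $(A,B)$, where $A$ is a set of size $i$ and $B$ is a multiset of size $j$, in such a way that
\[
|\la|=\binom{i+2j+1}{2}+|A|+2|B|.
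\]
\end{lemma}

\begin{proof}
Call $\la_r-r$ the \emph{level} of the part $\la_r$. The list $\la_1,\dots,\la_n$ is positive and strictly increasing exactly when its levels are nonnegative and weakly increasing. So passing to levels is a bijection from strict partitions of length $n$ to multisets $M$ of size $n$, and $|\la|=\binom{n+1}{2}+|M|$.

Two neighboring parts have the same level if and only if they differ by $1$. Hence the lengths of the sequences of $\la$ are the multiplicities in $M$.

Dividing each multiplicity by $2$ with remainder, we write $M$ uniquely as the multiset union $A\uplus B\uplus B$ of a set $A$ and two copies of a multiset $B$. Here $A$ consists of the entries of odd multiplicity, so $\#A=\sol(\la)$. Also $n=\#A+2\,\#B$ and $|M|=|A|+2|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\ell(\la)-\sol(\la)$ is even and nonnegative, each $\la\in\D$ is covered by Lemma~\ref{lem:bij} for exactly one pair $(i,j)$. By \eqref{eq:Euler}, the left side of \eqref{eq:main} therefore equals
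\[
\sum_{i,j\ge0}x^iy^{i+2j}\,q^{\binom{i+2j+1}{2}}\cdot\frac{q^{\binom i2}}{(q;q)_i}\cdot\frac1{(q^2;q^2)_j},
\]
which is the right side by \eqref{eq:exp}.
\end{proof}

\begin{example}
The following partition of $86$ has four sequences, two of them of odd length.
\[
\begin{array}{c|c|cc|ccc|cccc}
\la_r&1&3&4&7&8&9&12&13&14&15\\ \hline
\la_r-r&0&1&1&3&3&3&5&5&5&5
\end{array}
\]
We read off $A=\{0,3\}$ and $B=\{1,3,5,5\}$, and indeed $86=\binom{11}{2}+3+2\cdot14$. To go back, sort the entries of $A\uplus B\uplus B$ and add $1,2,\dots,10$.
\end{example}

\begin{remark}\label{rmk:credit}
Neither step in Lemma~\ref{lem:bij} is new by itself. Removing a staircase is classical, and Kanade and Russell \cite{KR} use it systematically to obtain multiple sums. Fu and Li themselves note, for another purpose, that $\la_r+\ell(\la)-r$ takes equal values precisely along sequences \cite[Sect.~4]{FL1}. The splitting $M=A\uplus B\uplus B$ is the usual reading of Euler's factorization $1/(z;q)_\infty=(-z;q)_\infty/(z^2;q^2)_\infty$; compare Guo and Yang \cite[Sect.~2]{GY}.

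The closest work we know is that of Li and Schlosser \cite{LS}, from whom we take the word ``level''. For a triple sum, they remove a staircase and factor the word of parities on each level \cite[Sect.~2]{LS}. This leads to a different statistic, which counts certain consecutive odd--even pairs. The splitting of $M$ also occurs as a special case of their proof of \cite[Prop.~3]{LS}. Li \cite[Lemma~2.1]{LiD} removes a staircase too, and then sorts the entries by the parity of their values. What we add is the observation that the staircase and the splitting together prove Theorem~\ref{thm:main} outright.
\end{remark}

\section{A combinatorial proof of Theorem~\ref{thm:ka}}\label{sec:ka}

For the bounded formula we use the standard fact \cite[Th.~3.1]{And} that the multisets of size $j$ with entries in $\{0,\dots,K\}$ have generating function $\qbin{K+j}{j}{q}$. Adding $0,1,\dots,i-1$ as before shows that the $i$-element subsets of $\{0,\dots,K\}$ have generating function $q^{\binom i2}\qbin{K+1}{i}{q}$.

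\begin{proof}[Proof of Theorem~\ref{thm:ka}]
Let $M$ be the multiset of levels of $\la\in\D$. Then $\la\in\D_{k,a}$ if and only if every multiplicity in $M$ leaves remainder $0$ or $a$ on division by $k$. Equivalently, $M$ is the union of $a$ copies of a set $A$ and $k$ copies of a multiset $B$, and $A$ and $B$ are then unique. With $i=\#A$ and $j=\#B$ we have
\[
\sla(\la)=i,\qquad \ell(\la)=ai+kj=n,\qquad |\la|=\binom{n+1}{2}+a|A|+k|B|.
\]
Since $\binom{n+1}{2}+a\binom i2=Q$, summing over $A$ and $B$ by \eqref{eq:Euler} gives \eqref{eq:ka}.

If $n\ge1$, the largest part of $\la$ is $n+\max M$. Thus the parts are at most $N$ exactly when $n\le N$ and all entries of $A$ and $B$ are at most $K=N-n$. Summing under this restriction gives \eqref{eq:bounded}.
\end{proof}

\section{A closed form for the bijection of Fu and Li}\label{sec:moves}

This section is not needed for the proofs above. It explains why the collisions in the original proof can be avoided.

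The map $\varphi$ of \cite[Lemma~2.2]{FL1} takes integers $0\le\mu_1\le\dots\le\mu_i$ and even integers $0\le\eta_1\le\dots\le\eta_j$. It starts from the base partition
\[
[1,2],\ \dots,\ [2j-1,2j],\quad 2j+1,\ 2j+3,\ \dots,\ 2j+2i-1,
\]
made of $j$ bracketed \emph{pairs} and $i$ \emph{singletons}. First the $r$-th singleton is increased by $\mu_r$, for each $r$. Then, for $s=j,j-1,\dots,1$, the $s$-th pair takes $\eta_s/2$ steps. A step replaces $[t,t+1]$ by $[t+1,t+2]$, unless $t+2$ is a singleton. In that case it replaces $[t,t+1],\,t+2$ by $t,\,[t+2,t+3]$.

\begin{proposition}\label{prop:same}
The partition produced by $\varphi$ corresponds under Lemma~\ref{lem:bij} to
\[
A=\{\mu_r+r-1:1\le r\le i\},\qquad B=\{\eta_1/2,\dots,\eta_j/2\}.
\]
\end{proposition}

\begin{proof}
After the first phase, every pair is at level $0$ and the singletons are at the distinct levels $\mu_r+r-1$. We show by induction that each step keeps the levels weakly increasing, raises the moving pair by one level, and changes the level of no singleton and no other pair.

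Suppose that the $s$-th pair $[t,t+1]$ is at level $h<\eta_s/2$ and is about to step. The pairs to its right have finished moving, so their levels are at least $\eta_s/2>h$. The singletons have distinct levels. Hence at most one part to its right has level $h$, and such a part is the singleton $t+2$. If there is none, the step changes the levels $h,h$ into $h+1,h+1$. If there is one, it changes $h,h,h$ into $h,h+1,h+1$, with the singleton now in front. In both cases all later parts have level at least $h+1$, which completes the induction. The final multiset of levels is therefore $A\uplus B\uplus B$.
\end{proof}

In terms of levels, then, singletons and pairs do not interact, and an adjustment only puts the list back in sorted order.

\begin{example}
The partition $2+4+5+6+7+11$, treated move by move in \cite[Example~2.3]{FL1}, has levels $1,2,2,2,2,5$. So $A=\{1,5\}$ and $B=\{2,2\}$, and we recover $\mu=(1,4)$ and $\eta=(4,4)$ at once.
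\end{example}

\section{Conclusion and future works}

Each factor in the summand of \eqref{eq:main} now has a direct meaning: $q^{\binom{i+2j+1}{2}}$ is the staircase, $q^{\binom i2}/(q;q)_i$ lists the levels of odd multiplicity, and $1/(q^2;q^2)_j$ lists the remaining levels two at a time. The same reading gives the $(k,a)$-strict case and its bounded form.

Two questions are left aside. Li \cite{LiD} extends \eqref{eq:CW} to a sum with any number of indices and gives a decomposition of strict partitions with several statistics; we have not compared that decomposition with ours. Fu and Li \cite[Sect.~5]{FL1} ask for Franklin-type involutions proving the two Andrews--Uncu identities. We do not supply them, although the pairs $(A,B)$ of Section~\ref{sec:ka} may be a convenient setting in which to look.

\end{document}
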